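\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{Def}{Definition}
\newtheorem{Thm}{Theorem}
\newtheorem{Rem}{Remark}
\newtheorem{Prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{Cor}{Corollary}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\eps}{\varepsilon}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\ext}{\operatorname{ext}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\MF}{\operatorname{MF}}

\title[Rigid modules and block-Toeplitz determinants]
{Rigid modules, block-Toeplitz determinants, and a Jacobi-Trudi
formula for all cluster monomials of types $A$ and $\widehat{A}$}
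\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Geiss-Leclerc-Schr\"oer function $\varphi_M$ of every
rigid module $M$ over a preprojective algebra of finite or affine type $A$
is a single determinant. The matrix is obtained from the block-Toeplitz
matrix of a loop by selecting rows and columns, with repetitions, and
multiplying each entry by a constant. In particular every cluster monomial
of a unipotent cell of the loop group of $\SL_n$ has a Jacobi-Trudi formula.
The proof shows that $\varphi_M$ extends to matrix-valued arguments in a way
that is multiplicative under direct sums. As an application we obtain a
determinantal character formula for every irreducible representation of
a $p$-adic general linear group whose multisegment is rigid.
\end{abstract}

\maketitle

\section*{Introduction:}

\noindent
Geiss, Leclerc, and Schr\"oer \cite{GLS1}, building on Lusztig \cite{Lu},
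attach to a module $M$ over a preprojective algebra a function $\varphi_M$
on a unipotent group. Its Taylor coefficients are Euler characteristics of
varieties of composition series of $M$. Every cluster monomial of a
unipotent cell equals $\varphi_M$ for a module $M$ which is {\it rigid},
meaning that $\Ext^1(M,M)=0$; see \cite{BIRS} and \cite{GLS2}. One would like
to know what these functions look like.

\bigskip
\noindent
For the loop group of $\SL_2$, Scott \cite{Sc} showed that the $\varphi$-map
takes the module of a Young diagram to a minor of a block-Toeplitz matrix.
This accounts for the initial cluster variables proposed in \cite{BIRS}.
Minors do not suffice in general: in type $A_5$ there are already infinitely
many cluster variables and only finitely many minors. We show that the
determinant nevertheless survives every mutation, provided that its entries
are allowed constant weights.

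\bigskip
\noindent
All modules are finite dimensional over $\C$. Let $n\geq 2$ and let $\Lambda$
be the preprojective algebra of type $\widehat{A}_{n-1}$. A $\Lambda$-module
is a $\Z/n$-graded vector space with two commuting operators $x$ and $y$ of
degrees $-1$ and $+1$. For $n=2$ these are the operators $\delta$ and
$\delta^*$ of \cite{Sc}. By a {\it graded module} we mean the same data on a
$\Z$-graded space, that is, a module over a preprojective algebra of finite
type $A$. Homomorphisms and extensions of graded modules have degree zero.
A graded module is a {\it lift} of the $\Lambda$-module obtained by reducing
its degrees modulo $n$.

\begin{Def}
A {\bf segment} is a pair of integers $(a,b)$ with $a<b$. It stands for the
graded $\C[x]$-module consisting of one Jordan block in degrees
$a,\dots,b-1$. The {\bf segments of a graded module} are the Jordan blocks
of $x$, listed with multiplicity.
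\end{Def}

\noindent
Let $U_+$ be the group of all $g\in\SL_n(\C[t])$ for which $g(0)$ is upper
unitriangular. The block-Toeplitz matrix $T_g$ is the $\Z\times\Z$ matrix
whose $(pn+i,qn+j)$ entry, for $1\leq i,j\leq n$, is the coefficient of
$t^{q-p}$ in $g_{ij}$. For $i\in\Z/n$ let $u_i(z)\in U_+$ be the element with
block-Toeplitz matrix $1+z\sum_{j\equiv i}E_{j,j+1}$. Given a word
$\bd=(d_1,\dots,d_N)$ let $\F_\bd(M)$ be the scheme of composition series
$0=M^0\subset\dots\subset M^N=M$ with $M^p/M^{p-1}$ in degree $d_p$. The
function $\varphi_M$ is determined by
\begin{equation}\label{phi}
\varphi_M\big(u_{i_1}(z_1)\cdots u_{i_k}(z_k)\big)=
\sum_{\mathbf{j}\in\Z_{\geq0}^k}\chi\big(\F_{\mathbf{i}^{\mathbf{j}}}(M)\big)\,
\frac{z_1^{j_1}\cdots z_k^{j_k}}{j_1!\cdots j_k!},
\end{equation}
where $\mathbf{i}^{\mathbf{j}}$ repeats the letter $i_p$ exactly $j_p$ times.
If $M$ is a graded module whose segments have their ends in
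$\{1,\dots,\ell\}$, the same formula with $u_j(z)=1+zE_{j,j+1}$ defines a
polynomial $\varphi_M$ on the group $U_\ell$ of upper unitriangular
$\ell\times\ell$ matrices. Here is our main result.

\begin{Thm}\label{main}
Every rigid $\Lambda$-module has a rigid lift. Let $M$ be any
$\Lambda$-module with a rigid lift, and let $(a_1,b_1),\dots,(a_m,b_m)$ be the
segments of that lift. Then there is a constant $m\times m$ matrix $A$ such
that
\[ \varphi_M(g)\ =\ \det\Big(A_{pq}\,(T_g)_{a_p,\,b_q}\Big)_{1\leq p,q\leq m}
\qquad\text{for all } g\in U_+ . \]
Likewise $\varphi_M(g)=\det\big(A_{pq}\,g_{a_p,b_q}\big)$ on $U_\ell$ for
every rigid graded module $M$.
\end{Thm}

\begin{Cor}
In the cluster algebra attached by \cite{BIRS} and \cite{GLS2} to any element
of a Weyl group of finite or affine type $A$, every cluster monomial (with
frozen variables not inverted) is a determinant of this form.
\end{Cor}

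\noindent
The theorem does not require $M$ to be reachable by mutation; see \cite{Sa}
for recent work on that question. It also covers modules which are not rigid
over $\Lambda$. The shape modules of \cite{Sc} have rigid lifts, and Scott's
theorem says that for them one may take every $A_{pq}$ equal to $1$.

\bigskip
\noindent
Several families of such formulas are known in the language of $p$-adic groups
and quantum affine algebras. Tadi\'c \cite{Ta} treated Speh representations.
Lapid and M\'{\i}nguez treated ladder representations \cite{LM1}, and later
gave a signed sum over a Bruhat interval for rigid multisegments in which the
$a_p$ are distinct and the $b_p$ are distinct \cite{LM2}. Brito and Chari have
a determinantal formula for alternating snake modules; see
\cite[\S1.11]{BC}. The general character formula, as in \cite{CDFL}, is an
alternating sum with Kazhdan-Lusztig coefficients. In a related direction,
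Fei \cite{Fei} studies cluster variables as determinantal semi-invariants of
quivers, and Fomin and Pylyavskyy \cite{FP} proposed describing cluster
variables by tree diagrams. Theorem \ref{main} and a recent result of Droschl
\cite{Dr} give the following formula, with no restriction on the ends of the
segments.

\begin{Cor}\label{padic}
Let $(a_p,b_p)$ be the segments of a rigid graded module, and let
$Z(\mathfrak{m})$ be the irreducible representation of a $p$-adic general
linear group with Zelevinsky multisegment $\mathfrak{m}=\sum_p[a_p,b_p-1]$.
Then in the Grothendieck ring, with complex coefficients,
\[ Z(\mathfrak{m})\ =\ \det\Big(A_{pq}\,Z\big([a_p,b_q-1]\big)\Big). \]
Here $Z([a,b-1])$ means $1$ if $a=b$ and $0$ if $a>b$.
\end{Cor}

\bigskip
\noindent
The idea of the proof is that a determinant continues to make sense when its
entries are replaced by matrices, and that this property characterizes
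determinants. In section (1) we pull a graded module $M$ back along
$(x,y)\mapsto(x^k,y^k)$. The resulting {\it inflation} $M^{(k)}$ is rigid when
$M$ is, and $\varphi_{M^{(k)}}$ is our candidate for the value of $\varphi_M$
on $k\times k$ blocks.

\bigskip
\noindent
Section (2) realizes the schemes $\F_\bd(M)$ as critical loci. Section (3)
deforms these loci and proves the following restriction theorem. For
$C\subseteq\{1,\dots,\ell\}$ let $U_C\simeq U_{|C|}$ be the subgroup of
$U_\ell$ whose off-diagonal entries vanish outside $C\times C$.

\begin{Thm}\label{restrict}
Let $\{1,\dots,\ell\}=C'\sqcup C''$ be any partition. Let $M$ be a rigid graded
module each of whose segments has both ends in $C'$ or both ends in $C''$.
Renumber $C'$ and $C''$ consecutively. Then the segments of the two kinds are
the segments of rigid graded modules $M'$ and $M''$, and
\[ \varphi_M(g'g'')\ =\ \varphi_{M'}(g')\,\varphi_{M''}(g'')
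\qquad\text{for all } g'\in U_{C'},\ g''\in U_{C''}. \]
\end{Thm}

\noindent
The sets $C'$ and $C''$ may interlace arbitrarily, as in the pattern map of
Billey and Braden \cite{BB}. Applied to inflations, Theorem \ref{restrict}
says that the functions $\varphi_{M^{(k)}}$ are multiplicative under direct
sums. In section (4) we deduce from this a stronger form of the main theorem.

\begin{Thm}\label{blocks}
Let $M$ be a rigid graded module with segments $(a_p,b_p)$, $1\leq p\leq m$,
whose ends lie in $\{1,\dots,\ell\}$. There is a matrix $A$, independent of
$k$, such that
\[ \varphi_{M^{(k)}}(g)\ =\ \det\Big(A_{pq}\,g_{a_p,b_q}\Big)
\qquad\text{for all } k\geq1 \text{ and } g\in U_{k\ell}. \]
Here $g$ is written as an $\ell\times\ell$ array of $k\times k$ blocks
$g_{a,b}$, and the determinant has size $km$.
\end{Thm}

\noindent
Section (5) passes to the loop group and proves Theorem \ref{main} and
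Corollary \ref{padic}. The rows and columns of our determinant are explicit,
but the matrix $A$ comes from an existence argument and we have no closed
formula for it.

\bigskip
\section{Graded Modules and Inflation:}

\noindent
For a $\Z$-graded space $V$ let $X$, $\g$, and $X^*$ be the spaces of
endomorphisms of degrees $-1$, $0$, and $+1$. The trace identifies $X^*$ with
the dual of $X$. The group $G=\prod_j\GL(V_j)$ acts on all three by
conjugation. We write $x_c:V_c\to V_{c-1}$ and $y_c:V_{c-1}\to V_c$ for the
components of $x\in X$ and $y\in X^*$. Put
\[ \langle V,W\rangle=\sum_j\dim V_j\,(\dim W_j-\dim W_{j-1}), \]
so that
\[ \langle V,V\rangle=\dim\g-\dim X
=\tfrac12\sum_c(\dim V_c-\dim V_{c-1})^2 . \]
The difference $\dim V_c-\dim V_{c-1}$ is the number of segments $(a,b)$ of
$x$ with $a=c$ minus the number with $b=c$.

\bigskip
\noindent
We reserve $\hom$ and $\ext$ for the dimensions of $\operatorname{Hom}$ and
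$\Ext^1$ of graded $\C[x]$-modules. Thus $\hom-\ext=\langle\,,\rangle$. For
segments $J=(a,b)$ and $J'=(a',b')$ both numbers are $0$ or $1$, and
\begin{equation}\label{homext}
\begin{aligned}
\hom(J',J)=1&\iff a'\leq a<b'\leq b,\\
\ext(J,J')=1&\iff a'<a\leq b'<b.
\end{aligned}
\end{equation}

\begin{Def}
A {\bf twisted module} is a triple $(V,x,y)$ with $x\in X$ and $y\in X^*$ such
that $[x,y]$ is a scalar on each $V_j$.
\end{Def}

\noindent
These are the modules over the deformed preprojective algebras of \cite{CBH}.
Let $\cc_0\subseteq\g$ and $\cc_1\subseteq X^*$ be the centralizers of $x$. Then
$\cc_1=[\g,x]^\perp$, so $\dim\cc_0-\dim\cc_1=\langle V,V\rangle$. For a twisted
module $M$ the Jacobi identity shows that $h\mapsto[h,y]$ maps $\cc_0$ to
$\cc_1$, and its kernel is $\End(M)$. Hence
\begin{equation}\label{rigid}
\dim\End(M)\geq\langle V,V\rangle,
\quad\text{with equality if and only if}\quad[\cc_0,y]=\cc_1 .
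\end{equation}
Call a twisted module {\it rigid} if equality holds. For graded modules this is
the usual notion, since
$\dim\Ext^1(M,M)=2\dim\End(M)-2\langle V,V\rangle$ by \cite[Lemma 1]{CB}.

\begin{lemma}\label{basic}
A rigid graded module $(V,x,y)$ is determined up to isomorphism by its
segments. There is a cocharacter $\gamma:\C^*\to G$ such that $\gamma(z)$ fixes
$x$ and takes $y$ to $zy$.
\end{lemma}

\begin{proof}
The segments determine $x$. By \eqref{rigid}, $y$ lies in an open orbit of the
stabilizer of $x$ on $\cc_1$, and there is at most one such orbit. Since
$y\in\cc_1$ there is an $h\in\cc_0$ with $[h,y]=y$. Then $x$ preserves the
generalized eigenspaces of $h$, and $y$ raises the eigenvalue by one. Translate
the eigenvalues in each coset of $\Z$ into $\Z$ and use them as the weights of
$\gamma$.
\end{proof}

\begin{Def}
Let $M$ be a graded module and let $k\geq1$. Multiply all degrees of $M$ by $k$,
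and let $x^k$ and $y^k$ act by the two given operators. The {\bf inflation} of
$M$ is the graded module
\[ M^{(k)}\ =\ \C[x,y]\otimes_{\C[x^k,y^k]}M\ =
\bigoplus_{0\leq i,j<k}x^iy^j\otimes M . \]
\end{Def}

\begin{lemma}\label{inflate}
Each segment $(a,b)$ of $M$ gives rise to the $k$ segments
\[ \big(k(a-1)+i,\ k(b-1)+i\big),\qquad 1\leq i\leq k, \]
and these are all the segments of $M^{(k)}$. The top and the socle of $M^{(k)}$
lie in degrees divisible by $k$. If $M$ is rigid then so is $M^{(k)}$.
\end{lemma}

\begin{proof}
Let $J\subseteq M$ be a Jordan block $(a,b)$. For each $j$ the space
$\bigoplus_ix^iy^j\otimes J$ is one Jordan block of $x$, occupying the degrees
from $ka-(k-1)+j$ to $k(b-1)+j$. This is the first assertion. The module
$M^{(k)}$ is generated by $1\otimes M$, and its socle lies in
$x^{k-1}y^{k-1}\otimes M$. This is the second.

An endomorphism of $M^{(k)}$ is the same as a $\C[x^k,y^k]$-linear map
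$M\to M^{(k)}$ of degree zero. Only the summands with $i=j$ have degrees
divisible by $k$, and each of them is a copy of $M$. So inflation multiplies
$\dim\End(M)$ by $k$. By the first assertion it repeats each difference
$\dim V_c-\dim V_{c-1}$ exactly $k$ times, so it also multiplies
$\langle V,V\rangle$ by $k$. Equality in \eqref{rigid} is therefore preserved.
\end{proof}

\bigskip
\section{Flag Varieties as Critical Loci:}

\noindent
Polynomials on $U_\ell$ pair perfectly with the enveloping algebra of its Lie
algebra: $\varphi[\xi_1\cdots\xi_N]$ is the coefficient of $z_1\cdots z_N$ in
$\varphi(e^{z_1\xi_1}\cdots e^{z_N\xi_N})$. For a sequence of segments
$\bJ=(J_1,\dots,J_N)$ put $E_\bJ=E_{J_1}\cdots E_{J_N}$, a product of matrix
units taken in the enveloping algebra. We regard a word $\bd$ as the sequence of
segments $(d_p,d_p+1)$. Formula \eqref{phi} then reads
\[ \varphi_M[E_\bd]=\chi\big(\F_\bd(M)\big). \]

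\bigskip
\noindent
Fix a graded module $M=(V,x,y)$. Fix also a sequence $\bJ$, with
$J_p=(c_p^-,c_p^+)$, whose dimension vectors add up to that of $V$. For any other
sequence $\varphi_M[E_\bJ]=0$. A {\it flag of type $\bJ$} is a chain of graded
subspaces $0=V^0\subset\dots\subset V^N=V$ such that $V^p/V^{p-1}$ has the
dimension vector of $J_p$. Thus $V^p/V^{p-1}$ is a sum of lines $L_{p,j}$ with
$c_p^-\leq j<c_p^+$. Let
\[ Y=Y_\bJ=\big\{(V^\bullet,x')\ \big|\ V^\bullet\text{ has type }\bJ,\
x'\in X,\ x'V^p\subseteq V^p\text{ for all }p\big\}. \]
This is a vector bundle over a flag variety of $G$. The projection $\pi:Y\to X$
is proper and $G$-equivariant.

\bigskip
\noindent
A {\it joint} of $\bJ$ is a pair $\iota=(p,c)$ with $c_p^-<c<c_p^+$. At a joint,
$x'$ induces a map $\sigma_\iota:L_{p,c}\to L_{p,c-1}$. The $\sigma_\iota$ are
independent linear coordinates on each fiber of the vector bundle $Y$. Their zero
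sets therefore form a $G$-stable simple normal crossing divisor $\partial Y$. Let
$Y^\circ$ be its complement.

\bigskip
\noindent
Given a set $S$ of joints, list the degrees of each $J_p$ in an order in which $c$
precedes $c-1$ exactly when $(p,c)\in S$. Concatenate these lists to a word
$\bd(S)$. Flags of type $\bd(S)$ are the same as flags of type $\bJ$, and
$Y_{\bd(S)}$ is the closed stratum of $Y$ on which $\sigma_\iota=0$ for all
$\iota\in S$. Writing each $E_{J_p}$ as an iterated commutator gives
\begin{equation}\label{commutator}
\varphi_M[E_\bJ]\ =\ \sum_S(-1)^{|S|}\,\chi\big(\F_{\bd(S)}(M)\big).
\end{equation}

\begin{lemma}\label{degree}
The total degree of $\varphi_M$ in the entries of row $a$ is at most the number
of segments of $M$ with left end $a$.
\end{lemma}

\begin{proof}
Let $g_{J_1}\cdots g_{J_N}$ be a monomial of $\varphi_M$, ordered so that the
left ends weakly decrease. Then $\prod_p(1+z_pE_{J_p})=1+\sum_pz_pE_{J_p}$, so
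$\varphi_M[E_\bJ]\neq0$. By \eqref{commutator} some $\F_{\bd(S)}(M)$ is
non-empty. Hence $x$ lies in $\pi(Y)$, which is the closure of $\pi(Y^\circ)$.

By \eqref{homext} we have $\ext(J_q,J_p)=0$ for $p<q$. So every
$x'\in\pi(Y^\circ)$ has exactly the segments $J_1,\dots,J_N$. The number of
segments of $x'$ with left end $a$ is $\dim\ker x'_a$, and this can only grow
under specialization.
\end{proof}

\bigskip
\noindent
For the rest of this section $M$ is rigid. Take $\gamma$ as in Lemma
\ref{basic}, choose a $\gamma$-stable complement $K$ to $[\g,x]$ in $X$, and put
\[ \Sigma=\big\{x'\in x+K\ \big|\ [\g,x']+K=X\big\},\qquad
W=W_\bJ=\pi^{-1}(\Sigma). \]
The slice $\Sigma$ is $\gamma$-stable and contains $x$. By equivariance every
stratum of $Y$ is transverse to $\Sigma$. So $W$ is smooth and
$\partial W=W\cap\partial Y$ is a simple normal crossing divisor, with closed
strata $W_{\bd(S)}$. A count of parameters gives
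$\dim Y-\dim\g=-\sum_{p\leq q}\langle J_q,J_p\rangle$. Therefore $W$ is empty or
has pure dimension
\begin{equation}\label{dimension}
D_M(\bJ)\ =\ \hom(V,V)-\sum_{p\leq q}\langle J_q,J_p\rangle ,
\end{equation}
and $D_M(\bd(S))=D_M(\bJ)-|S|$.

\bigskip
\noindent
Let $\kappa:\Z\to\{0,1\}$ be a coloring such that the two ends of each segment
of $M$, and of each $J_p$, have the same color. The coloring $\kappa=0$ is
always allowed. Let $\lambda\in\g$ act on $V_j$ by the scalar
$\lambda_j=\kappa_{j+1}-\kappa_j$. There is a $\dot y\in X^*$ with
$[x,\dot y]=\lambda$: on a Jordan block $(a,b)$ of $x$, take
$\dot y_c=(\kappa_c-\kappa_a)x_c^{-1}$ for $a<c<b$. For $\eps\in\C$ we obtain a
twisted module
\[ M^\eps=(V,x,y^\eps),\qquad y^\eps=y+\eps\dot y,\qquad
[x,y^\eps]=\eps\lambda . \]
The set $B$ of those $\eps$ for which $M^\eps$ is rigid is Zariski open and
contains $0$.

\bigskip
\noindent
Give the joint $\iota=(p,c)$ the weight $w_\iota=\kappa_c-\kappa_{c_p^-}$. The
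product $\Phi=\prod_\iota\sigma_\iota^{w_\iota}$ takes values in
\[ \bigotimes_{p,j}L_{p,j}^{\lambda_j}=\bigotimes_j(\det V_j)^{\lambda_j}, \]
which is a fixed line. So $\Phi$ is an invertible function on $Y^\circ$, and
$d\log\Phi$ takes the value $\tr(\lambda h)$ on the vector field of $h\in\g$.
Define the closed logarithmic form
\[ \omega_\eps\ =\ d\tr(y^\eps x')-\eps\,d\log\Phi\ \in\
\Gamma\big(W,\Omega^1_W(\log\partial W)\big). \]
As $\eps$ varies, these forms give a section $\omega$ of a vector bundle on
$W\times B$.

\begin{lemma}\label{zeros}
The points with $x'=x$ form an open and closed subscheme $\ZZ$ of the zero
scheme of $\omega$, and $\ZZ$ is proper over $B$. For $\eps\in B$ the scheme
$\ZZ_\eps\cap Y^\circ$ is the scheme of flags of submodules of $M^\eps$ of type
$\bJ$ on which every $\sigma_\iota$ is invertible.
\end{lemma}

\begin{proof}
The vector fields of $\g$ on $Y$ are logarithmic, and along $W$ they surject
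onto $X/K$. So there is an exact sequence of vector bundles
\[ 0\longrightarrow K^\perp\otimes\mathcal{O}_W\longrightarrow
\Omega^1_Y(\log\partial Y)|_W\longrightarrow
\Omega^1_W(\log\partial W)\longrightarrow0 . \]
Thus $\omega_\eps$ vanishes at $(V^\bullet,x')$ if and only if there is a
$\xi\in y^\eps+K^\perp$ such that
\begin{equation}\label{lagrange}
\pi^*\xi=\eps\,d\log\Phi
\end{equation}
at that point, as logarithmic covectors on $Y$. Such a $\xi$ is unique and is a
regular function on the zero scheme. Evaluating \eqref{lagrange} on $\g$ gives
$[x',\xi]=\eps\lambda$. We obtain a morphism from the zero scheme to
\[ \mathcal{S}=\big\{(x',\xi,\eps)\ \big|\ x'\in\Sigma,\ \eps\in B,\
\xi\in y^\eps+K^\perp,\ [x',\xi]=\eps\lambda\big\}. \]

Since $\cc_1\cap K^\perp=0$, the points of $\mathcal{S}$ with $x'=x$ are those
of the section $\eps\mapsto(x,y^\eps,\eps)$. A tangent vector to the fiber of
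$\mathcal{S}\to B$ at such a point is a pair $(u,v)\in K\oplus K^\perp$ with
$[u,y^\eps]+[x,v]=0$. Pairing this equation with $\cc_0$ shows that $u$ is
orthogonal to $[\cc_0,y^\eps]$, which equals $\cc_1$ by rigidity. Hence
$u\in[\g,x]\cap K=0$, and then $v\in\cc_1\cap K^\perp=0$. So
$\mathcal{S}\to B$ is unramified along the section, and the section is an open
and closed immersion. Its preimage is $\ZZ$. The underlying set of $\ZZ$ is
closed in $\pi^{-1}(x)\times B$, so $\ZZ$ is proper over $B$.

On $\ZZ$ we now have $x'=x$ and $\xi=y^\eps$ scheme-theoretically. It remains to
impose \eqref{lagrange} on the vertical tangent vectors of $Y^\circ$, namely on
the $u\in X$ which preserve the flag. For those $u$ with
$uV^p\subseteq V^{p-1}$ for all $p$, the condition is $\tr(y^\eps u)=0$. This
says that $y^\eps$ preserves the flag. Granting that, the remaining conditions
are
\begin{equation}\label{joint}
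\sigma_\iota\,y^\eps_\iota=\eps w_\iota ,
\end{equation}
where $y^\eps_\iota:L_{p,c-1}\to L_{p,c}$ is induced by $y^\eps$. They follow by
induction on $c$ from the relation $[x,y^\eps]=\eps\lambda$ on $V^p/V^{p-1}$.
This argument applies to points with values in any commutative $\C$-algebra,
which proves the last assertion.
\end{proof}

\bigskip
\noindent
Let $\nu_Z$ denote Behrend's constructible function on a scheme $Z$, and put
$\widetilde\chi(Z)=\int_Z\nu_Z\,d\chi$. We use three facts from \cite{Be}; see
\S1.2, Proposition 1.5, and Theorem 4.18 there.

\begin{itemize}
\item[(B1)] $\widetilde\chi(Z\times Z')=\widetilde\chi(Z)\,\widetilde\chi(Z')$.
\item[(B2)] If $Z$ is proper and is the zero scheme of a closed $1$-form on a
smooth variety, then $\widetilde\chi(Z)$ is the degree of the localized top Chern
class of that form.
\item[(B3)] If $Z$ is the critical scheme of a function on a smooth variety of
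dimension $D$, then $\nu_Z(P)=(-1)^D\big(1-\chi(\MF_P)\big)$, where $\MF_P$ is
the Milnor fiber at $P$.
\end{itemize}

\begin{Prop}\label{behrend}
Let $M$ be a rigid graded module and let $\bd$ be a word with the dimension
vector of $M$. Then $\F_\bd(M)$ is the open and closed part, lying over $x$, of
the critical scheme of $f=\tr(yx')$ on $W_\bd$. Moreover
\[ \widetilde\chi\big(\F_\bd(M)\big)\ =\
(-1)^{D_M(\bd)}\,\chi\big(\F_\bd(M)\big). \]
\end{Prop}

\begin{proof}
A word has no joints, so the first assertion is Lemma \ref{zeros} with
$\kappa=0$. The cocharacter $\gamma$ acts on $W_\bd$ and on $\F_\bd(M)$, and
$f(\gamma(z)P)=z^{-1}f(P)$. Both $\chi$ and $\widetilde\chi$ can be computed on
the fixed locus. By (B3) it is enough to show that $\chi(\MF_P)=0$ at every fixed
critical point $P$.

If $f$ vanishes near $P$ then $\MF_P$ is empty. Otherwise choose coordinates at
$P$ in which the unit circle acts by unitary matrices. Since $f$ has weight $-1$,
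the circle action lifts one full turn of the base of the Milnor fibration. The
monodromy is therefore the identity, and its Lefschetz number is $\chi(\MF_P)$.
By A'Campo's theorem \cite{AC}, the Lefschetz number of the monodromy vanishes at
every critical point, isolated or not.
\end{proof}

\bigskip
\section{Restriction to Interlaced Subgroups:}

\noindent
We shall count the zeros of $\omega_\eps$ twice, for $\eps=0$ and for
$\eps\neq0$. The first count uses the normal crossing case of Ginsburg's
description \cite{Gi} of the characteristic cycle of an open embedding. We
include the short proof.

\begin{lemma}\label{log}
Let $W$ be a smooth variety with a simple normal crossing divisor $\partial W$,
and let $W_S$ be the intersection of a set $S$ of its smooth branches. Let $\eta$
be a regular $1$-form on $W$. The localized top Chern class of $\eta$ as a section
of $\Omega^1_W(\log\partial W)$ is the sum, over all $S$, of the localized top
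Chern classes of the sections $\eta|_{W_S}$ of $\Omega^1_{W_S}$. This holds in
the Chow group of the zero scheme.
\end{lemma}

\begin{proof}
In local coordinates the map $T^*W\to T^*W(\log\partial W)$ sends $(z,\xi)$ to
\[ (z;\ z_1\xi_1,\dots,z_r\xi_r,\ \xi_{r+1},\dots,\xi_D). \]
The preimage of the zero section is the reduced union of the conormal bundles
$T^*_{W_S}W$, and it has the expected dimension. Refined Gysin maps commute
\cite[Theorem 6.4]{Fu}, so the class in question is
$\sum_S\eta^![T^*_{W_S}W]$. The graph of $\eta$ is transverse to $T^*W|_{W_S}$,
and $T^*_{W_S}W$ is the kernel of $T^*W|_{W_S}\to T^*W_S$. Hence
$\eta^![T^*_{W_S}W]$ is the localized top Chern class of $\eta|_{W_S}$.
\end{proof}

\bigskip
\noindent
Now assume the hypotheses of Theorem \ref{restrict}. Enlarge $C'$ and $C''$ to a
partition of $\Z$ in which both sets are unbounded above and below. Let $\kappa$
be $0$ on $C'$ and $1$ on $C''$. The Chevalley generators of $U_{C'}$ are the
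$E_J$ for which the ends of $J$ are consecutive elements of $C'$, and likewise
for $U_{C''}$. So a pair of words $\bd',\bd''$ for the two groups determines a
sequence of segments $\bJ$, in which we put the segments of $\bd'$ first.

\begin{lemma}\label{split}
The rigid graded modules $M'$ and $M''$ of Theorem \ref{restrict} exist. For
non-zero $\eps\in B$ the scheme of flags of submodules of $M^\eps$ of type $\bJ$
is isomorphic to $\F_{\bd'}(M')\times\F_{\bd''}(M'')$.
\end{lemma}

\begin{proof}
Define $\theta\in\g$ by
\[ \theta|_{V_j}\ =\ y^\eps_jx_j-\eps\kappa_j\ =\
x_{j+1}y^\eps_{j+1}-\eps\kappa_{j+1}. \]
The two expressions agree because $[x,y^\eps]=\eps\lambda$. It follows that
$\theta$ commutes with $x$ and $y^\eps$. On the generalized eigenspace of
$\theta$ with eigenvalue $\mu$, the maps $x_c$ and $y^\eps_c$ are isomorphisms
whenever $\mu+\eps\kappa_c\neq0$. As $V$ is finite dimensional, only $\mu=0$ and
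$\mu=-\eps$ can occur. Write $V=V'\oplus V''$ accordingly.

On $V'$ the map $x_c$ is an isomorphism for every $c\in C''$. Use it to identify
$V'_c$ with $V'_{c-1}$. Both products of the remaining maps $x_c$ and
$y^\eps_c$, for $c\in C'$, equal $\theta$. So these maps define a graded module
$M'$. Each discarded map $y^\eps_c$ is recovered from $M'$ as $\theta+\eps$.
Hence $V'$ and $M'$ have the same endomorphisms and the same families of
submodules. Exchanging the two colors, and exchanging $\theta$ with
$\theta+\eps$, we obtain $M''$ from $V''$.

The segments of $V'$ have their ends in $C'$, and those of $V''$ have their ends
in $C''$. So $M'$ and $M''$ have the required segments, and
$\langle V,V\rangle=\langle M',M'\rangle+\langle M'',M''\rangle$. Also
$\End(M^\eps)=\End(M')\times\End(M'')$. Since $M^\eps$ is rigid, \eqref{rigid}
forces both $M'$ and $M''$ to be rigid.

The projections onto $V'$ and $V''$ are polynomials in $\theta$, so every family
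of submodules of $M^\eps$ splits. By \eqref{joint}, $\theta$ acts on a subquotient
of type $J_p$ by the scalar $-\eps\kappa_{c_p^-}$. The steps of $\bd'$ therefore
take place in $V'$, and those of $\bd''$ in $V''$. This gives the product
decomposition.
\end{proof}

\bigskip
\noindent
{\bf Proof of Theorem \ref{restrict}:}
We must show that for all words $\bd'$ and $\bd''$
\begin{equation}\label{goal}
\varphi_M[E_\bJ]\ =\
\chi\big(\F_{\bd'}(M')\big)\,\chi\big(\F_{\bd''}(M'')\big).
\end{equation}
The differences $\dim V_c-\dim V_{c-1}$ for $c\in C'$ and for $c\in C''$ determine
the dimension vectors of $M'$ and $M''$ respectively. So both sides vanish unless
$\bd'$ and $\bd''$ have these dimension vectors, and we assume that they do.

Let $e(\eps)$ be the degree of the part of the localized top Chern class of
$\omega_\eps$ which is supported on $\ZZ_\eps$. By Lemma \ref{zeros}, $\ZZ$ is
open and closed in the zero scheme and is proper over the connected curve $B$. By
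conservation of number \cite[\S10.2 and \S14.1]{Fu}, $e(\eps)$ does not depend on
$\eps\in B$.

For $\eps=0$ we have $\omega_0=df$. Lemma \ref{log}, (B2), Proposition
\ref{behrend}, and \eqref{commutator} give
\begin{align*}
e(0)&=\sum_S\widetilde\chi\big(\F_{\bd(S)}(M)\big)\\
&=\sum_S(-1)^{D_M(\bJ)-|S|}\,\chi\big(\F_{\bd(S)}(M)\big)
\ =\ (-1)^{D_M(\bJ)}\,\varphi_M[E_\bJ].
\end{align*}

Now let $\eps\neq0$. The ends of each $J_p$ are consecutive in their color, so
every $w_\iota$ is $\pm1$. The residue $-\eps w_\iota$ of $\omega_\eps$ along each
branch of $\partial W$ is thus non-zero, and $\ZZ_\eps\subseteq Y^\circ$. On the
other hand, \eqref{joint} shows that the $\sigma_\iota$ are invertible on every
flag of submodules of $M^\eps$ of type $\bJ$. So Lemmas \ref{zeros} and
\ref{split} give $\ZZ_\eps\simeq\F_{\bd'}(M')\times\F_{\bd''}(M'')$. By (B1),
(B2), and Proposition \ref{behrend},
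\[ e(\eps)=(-1)^{D_{M'}(\bd')+D_{M''}(\bd'')}\,
\chi\big(\F_{\bd'}(M')\big)\,\chi\big(\F_{\bd''}(M'')\big). \]

It remains to compare signs. By \eqref{homext}, the numbers $\hom$ and $\ext$ of
two segments depend only on the relative order of their ends, so renumbering does
not change them. Hence \eqref{dimension} gives
\begin{align*}
D_M(\bJ)-D_{M'}(\bd')-D_{M''}(\bd'')
&=\hom(V',V'')+\hom(V'',V')-\langle V'',V'\rangle\\
&=\hom(V',V'')+\ext(V'',V').
\end{align*}
Segments of different colors have no end in common, so for them the two conditions
in \eqref{homext} coincide. The last sum is therefore $2\hom(V',V'')$, and
\eqref{goal} follows. \qed

\bigskip
\section{Multiplicative Families and Determinants:}

\noindent
Let $M\neq0$ be as in Theorem \ref{blocks}. Put $r_c=\#\{p\mid a_p=c\}$ and
$s_c=\#\{p\mid b_p=c\}$. Let $P_k$ be the vector space of block upper triangular
matrices $g=(g_{a,b})_{1\leq a\leq b\leq\ell}$ with arbitrary $k\times k$ blocks.
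Let $L_k=\GL_k^{\,\ell}$ be the group of invertible block diagonal matrices. For
$g\in P_k$ and $g'\in P_{k'}$ let $g\oplus g'\in P_{k+k'}$ have the blocks
$g_{a,b}\oplus g'_{a,b}$.

\begin{Def}
A {\bf multiplicative family} is a sequence of polynomials $F_k$ on $P_k$, for
$k\geq1$, such that
\begin{equation}\label{semi}
F_k(hgh')=\prod_c\det(h_c)^{r_c}\det(h'_c)^{s_c}\,F_k(g)
\qquad\text{for all } h,h'\in L_k,
\end{equation}
and $F_{k+k'}(g\oplus g')=F_k(g)\,F_{k'}(g')$.
\end{Def}

\begin{Prop}\label{family}
The functions $\varphi_{M^{(k)}}$ on $U_{k\ell}\subset P_k$ extend to a
multiplicative family.
\end{Prop}

\begin{proof}
Write $\varphi=\varphi_{M^{(k)}}$, and let $R_k\subseteq U_{k\ell}$ be the
subgroup whose diagonal blocks are identity matrices. If the block diagonal part
$h$ of $g\in P_k$ is invertible, put
\[ F_k(g)=\prod_c\det(h_c)^{r_c}\ \varphi(h^{-1}g). \]

By Lemma \ref{inflate}, no composition series of $M^{(k)}$ begins or ends in a
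degree $j$ with $k\nmid j$. So by \eqref{phi} the function $\varphi$ is invariant
under left and right multiplication by $L_k\cap U_{k\ell}$. In particular $F_k$
extends $\varphi$. Moreover $\varphi$ is homogeneous for conjugation by diagonal
matrices. Its weight is read off from the segments of $M^{(k)}$, and is the
restriction of the character $\prod_c\det_c^{\,r_c-s_c}$ of $L_k$. Thus
$\varphi|_{R_k}$ is fixed by a Borel subgroup of $\SL_k^{\,\ell}$, and hence by
the whole group. So it transforms under conjugation by $L_k$ according to that
character. This gives \eqref{semi}.

We check that $F_k$ is a polynomial. If $g$ is upper triangular with invertible
diagonal part $\tau$, then
\[ F_k(g)=\prod_c\det(\tau_c)^{r_c}\,\varphi(\tau^{-1}g). \]
This is a polynomial in $g$, by Lemma \ref{degree} applied to $M^{(k)}$. Hence
$F_k$ becomes regular after pulling back along the multiplication map
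\[ L_k\times\{\text{upper triangular matrices}\}\longrightarrow P_k, \]
which is surjective. Write $F_k$ in lowest terms. If $\det g_{c,c}$ divided the
denominator, then by surjectivity the numerator would vanish wherever
$\det g_{c,c}=0$, which is absurd. No other factor can occur in the denominator.

Finally apply Theorem \ref{restrict} to $M^{(k+k')}$. Let $C'$ consist of the
first $k$ indices of each block and $C''$ of the last $k'$. By Lemma
\ref{inflate} the hypotheses hold, and $M'$ and $M''$ have the segments of the
rigid modules $M^{(k)}$ and $M^{(k')}$. By Lemma \ref{basic} they are isomorphic
to these modules. So $F_{k+k'}(g\oplus g')=F_k(g)F_{k'}(g')$ for $g\in R_k$ and
$g'\in R_{k'}$. By \eqref{semi} and density this holds everywhere.
\end{proof}

\bigskip
\noindent
We need the bipartite case of the first fundamental theorem for semi-invariants
of quivers \cite{DW}, \cite{DZ}, \cite{SV}. Let $I$ and $I'$ be finite sets and
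let $\Gamma\subseteq I\times I'$. Choose positive integers $n_i,n'_j$ and
non-negative integers $\mu_i,\mu'_j$ with $\sum n_i\mu_i=\sum n'_j\mu'_j$.
Consider the polynomials in matrices $Z_{ij}\in\Mat_{n_i\times n'_j}$, for
$(i,j)\in\Gamma$, which are multiplied by
$\prod\det(h_i)^{\mu_i}\prod\det(h'_j)^{\mu'_j}$ under
$Z_{ij}\mapsto h_iZ_{ij}h'_j$. The theorem says that this space is spanned by the
block determinants
\[ Z\longmapsto\det\big(Z_{ij}\otimes C_{ij}\big),\qquad
C_{ij}\in\Mat_{\mu_i\times\mu'_j}, \]
where the blocks outside $\Gamma$ are zero. We apply it in both variables, as in
the reciprocity law of Derksen and Weyman \cite{DW}.

\begin{Prop}\label{det}
Every multiplicative family has the form
$F_k(g)=\det\big(A_{pq}\,g_{a_p,b_q}\big)$ for a matrix $A$ which does not depend
on $k$.
\end{Prop}

\begin{proof}
Let $\mathcal{A}$ be the space of $m\times m$ matrices with $A_{pq}=0$ for
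$a_p>b_q$. Grouping equal values of $a_p$ and of $b_q$, we have
$\mathcal{A}=\prod_{a\leq b}\Mat_{r_a\times s_b}$. The group
$\prod_c(\GL_{r_c}\times\GL_{s_c})$ acts on $\mathcal{A}$ by row and column
operations. Let $\psi$ be the product of all its determinant characters, and let
$H=\ker\psi$. Then $H$ is reductive and
\[ \C[\mathcal{A}]^H=\bigoplus_{k\geq0}\mathcal{R}_k,\qquad\mathcal{R}_0=\C, \]
where $\mathcal{R}_k$ consists of the polynomials which transform by $\psi^k$.

Put $\Delta_k(A,g)=\det(A_{pq}\,g_{a_p,b_q})$. By the fundamental theorem, the
functions $\Delta_k(A,\cdot)$ span the space of polynomials on $P_k$ which
satisfy \eqref{semi}, and the functions $\Delta_k(\cdot,g)$ span $\mathcal{R}_k$.
By the first statement $F_k=\sum_i\beta_i\Delta_k(A_i,\cdot)$ for some scalars
$\beta_i$ and matrices $A_i$. The linear form $\rho_k(Q)=\sum_i\beta_iQ(A_i)$ on
$\mathcal{R}_k$ then satisfies
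\[ \rho_k\big(\Delta_k(\cdot,g)\big)=F_k(g)\qquad\text{for all } g\in P_k . \]
Let $\rho$ be the linear form on $\C[\mathcal{A}]^H$ which is $\rho_k$ on
$\mathcal{R}_k$ and sends $1$ to $1$.

Applying one and the same permutation to rows and columns shows that
$\Delta_k(\cdot,g)\,\Delta_{k'}(\cdot,g')=\Delta_{k+k'}(\cdot,g\oplus g')$.
Therefore
\[ \rho\big(\Delta_k(\cdot,g)\,\Delta_{k'}(\cdot,g')\big)
=F_{k+k'}(g\oplus g')
=\rho\big(\Delta_k(\cdot,g)\big)\,\rho\big(\Delta_{k'}(\cdot,g')\big). \]
By the second spanning statement, $\rho$ is an algebra homomorphism. Since $H$ is
reductive, the map $\mathcal{A}\to\operatorname{Spec}\C[\mathcal{A}]^H$ is
surjective. So $\rho$ is evaluation at a single matrix $A$, and
$F_k=\Delta_k(A,\cdot)$ for all $k$.
\end{proof}

\bigskip
\noindent
{\bf Proof of Theorem \ref{blocks}:}
Apply Proposition \ref{det} to the family of Proposition \ref{family}. \qed

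\begin{Rem}
Two matrices in $\mathcal{A}$ give the same family exactly when the closures of
their $H$-orbits meet. So if the matrix $A$ of Theorem \ref{blocks} is chosen with
a closed orbit, that orbit is an invariant of $M$.
\end{Rem}

\bigskip
\section{Block-Toeplitz Determinants and Characters:}

\noindent
{\bf Proof of Theorem \ref{main}:}
The assertion about graded modules is the case $k=1$ of Theorem \ref{blocks}.

That rigid modules can be graded is a familiar fact; compare \cite[\S6]{JKS}. Let
$M=(V,x,y)$ be a rigid $\Lambda$-module. The family $(V,z^{-1}x,zy)$ is trivial
to first order at $z=1$. So there is an endomorphism $h$ of the $\Z/n$-graded
space $V$ with $[h,x]=-x$ and $[h,y]=y$. Its generalized eigenspaces refine the
grading to one by $\Z/n\times\C$, in which $y$ has degree $(1,1)$ and $x$ has
degree $(-1,-1)$. Identify each coset of $\Z\cdot(1,1)$ with $\Z$, compatibly with
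the projection to $\Z/n$. This gives a lift $\widetilde M$. It is rigid: a graded
self-extension splits over $\Lambda$, and the degree zero part of a splitting is
again a splitting.

Now let $M$ be any $\Lambda$-module with a rigid lift $\widetilde M$. A shift of
degrees by a multiple of $n$ does not change the entries $(T_g)_{a_p,b_q}$. So we
may assume that the ends of the segments lie in $\{1,\dots,\ell\}$. The grading
defines an action of $\C^*$ on $\F_\bd(M)$. Its fixed locus is the disjoint union
of the $\F_{\widetilde\bd}(\widetilde M)$, where $\widetilde\bd$ runs over the
integer words which reduce to $\bd$ modulo $n$. Hence
\[ \chi\big(\F_\bd(M)\big)=
\sum_{\widetilde\bd}\chi\big(\F_{\widetilde\bd}(\widetilde M)\big). \]
Taking the rows and columns $1,\dots,\ell$ of $T_g$ defines a homomorphism
$U_+\to U_\ell$, which sends $u_i(z)$ to
$\exp\big(z\sum_{j\equiv i}E_{j,j+1}\big)$. By \eqref{phi} and the last equation,
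$\varphi_M$ is the pullback of $\varphi_{\widetilde M}$ along this homomorphism.
The formula for $\varphi_{\widetilde M}$ now gives the formula for $\varphi_M$.
\qed

\begin{Rem}
Grade a shape module by the contents of its boxes. This lift is dual to a quotient
of $\C[x,y]$ by a monomial ideal. Both $\dim\End$ and $\langle V,V\rangle$ equal
the number of boxes on the main diagonal, so the lift is rigid, as asserted in the
introduction.
\end{Rem}

\bigskip
\noindent
Corollary \ref{padic} uses the following standard dictionary; see \cite{Lu} and
\cite{LNT}. The weight space of the enveloping algebra attached to $V$ is the
space of $G$-invariant constructible functions on $X$, with $E_\bd$ corresponding
to $\pi_*1_{Y_\bd}$. The canonical basis consists of the stalk Euler
characteristics of the intersection complexes of the orbits, normalized to be $1$
on the orbit. The substitution $g_{a,b}\mapsto Z([a,b-1])$ takes the dual basis
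vector of the orbit with multisegment $\mathfrak{m}$ to $Z(\mathfrak{m})$.

\bigskip
\noindent
It also uses Theorem 4.2 of the preprint \cite{Dr}, on which nothing else in this
paper depends. That theorem states: if $(V,x,y)$ is rigid, then the only simple
$G$-equivariant perverse sheaf on $X$ whose singular support contains the conormal
variety of $Gx$ is the intersection complex of $Gx$.

\bigskip
\noindent
{\bf Proof of Corollary \ref{padic}:}
By Theorem \ref{main} it suffices to identify $\varphi_M$ with the dual canonical
basis vector of $Gx$. Let $\MF_x$ be the Milnor fiber at $x$ of $f=\tr(yx')$ on
$\Sigma$. For an invariant constructible function $u$ on $X$ put
\[ v(u)=u(x)-\int_{\MF_x}u\,d\chi . \]
Vanishing cycles commute with proper direct image. So (B3) and Proposition
\ref{behrend} give
\[ v(\pi_*1_{Y_\bd})=\int_{\F_\bd(M)}\big(1-\chi(\MF_P)\big)\,d\chi
=\chi\big(\F_\bd(M)\big). \]
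Thus $v$ is the pairing with $\varphi_M$.

Near $x$ the slice $\Sigma$ meets the closure of $Gx$ only in $x$. So $v$ takes
the value $1$ on the canonical basis vector of $Gx$. Let $\mathcal{Q}$ be the
intersection complex of any other orbit. The orbit of the rigid point $(x,y)$ is
open in the variety of graded modules, so this point lies on only one conormal
variety. By Droschl's theorem it is not in the singular support of $\mathcal{Q}$.
The slice $\Sigma$ is transverse to all orbits and $\cc_1\to K^*$ is injective.
Hence $df(x)$ is not in the singular support of $\mathcal{Q}|_\Sigma$, and the
vanishing cycles at $x$ are zero \cite[\S5.4 and \S8.6]{KS}. So $v$ vanishes on
every other canonical basis vector. \qed

\begin{Rem}
Here is a small case, already covered by \cite{LM2}, in which the entries of $A$
are not all equal. For the segments $(1,4)$, $(2,6)$, $(3,5)$ the space $\cc_1$
has dimension two, and rescaling the three Jordan blocks gives an open orbit. The
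corresponding rigid module has
\[ \varphi_M(g)=\det\begin{pmatrix}
g_{14}&g_{16}&g_{15}\\ g_{24}&g_{26}&g_{25}\\ g_{34}&0&g_{35}
\end{pmatrix}. \]
When some of the $a_p$ or $b_q$ coincide, the determinant with all weights equal
to $1$ vanishes identically, and the weights are indispensable. It would be
interesting to read them off directly from the operator $y$.
\end{Rem}

\end{document}
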